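# Refutationally Complete Inprocessing for Superposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blocked clause elimination removes clauses that need not follow from the remaining ones. It therefore lies outside the redundancy theory of superposition and has been regarded as incompatible with saturation. We prove that first-order superposition stays refutationally complete if it performs only the inferences between *essential* clauses, those that take part in a least proof of the empty clause or of certain positive clauses. Under simple syntactic conditions, blocked and quasipure clauses are inessential. A prover can then suspend them throughout proof search, and it can delete them outright if it works in rounds. Three counterexamples show that the conditions cannot be dropped.

## 1. Introduction

SAT solvers interleave search with transformations that preserve satisfiability but not equivalence, a practice known as *inprocessing* [8]. A central example is the elimination of blocked clauses [11]. Kiesl et al. [10] lifted this technique to first-order logic, and Blanchette and Vukmirović [3] lifted it to higher-order logic.

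In superposition provers, the technique has had a completeness guarantee only as a preprocessor. Bachmair and Ganzinger's redundancy criterion [1] and its later refinements [5, 7, 13, 14] discard only what the remaining clauses entail. Vukmirović, Blanchette, and Heule [12, Section 5] showed that eliminating blocked clauses during saturation can destroy completeness, and Blanchette and Vukmirović [3, Section 5] accept this loss as the price of inprocessing.

In this article, we show that the loss can be avoided. We define essential clauses (Section 3) and prove that only they need to take part in inferences (Section 4). We then apply this theorem to blocked clause elimination (Section 5) and quasipure literal elimination (Section 6), and derive complete strategies (Section 7).

One consequence concerns the standard calculus, with any term order and any selection function. To *suspend* a clause is to keep it in memory but perform no inferences with it. A prover may suspend:

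- any clause, while it is blocked by a negative literal;
- any clause, while it is blocked by a positive $\mathsf p$-literal, provided that no clause has a selected $\mathsf p$-literal and no clause contains both $\mathsf p$ and two positive equations with unifiable sides.

The proviso about equations disappears if the prover also implements merging paramodulation. Without these provisos completeness fails, as it does if blocked clauses are simply forgotten one at a time (Section 8).

The main difficulty lies in the usual completeness proof, which builds one candidate model and justifies each true atom by a clause that produces it. Satisfying a blocked clause means flipping an atom, and this can invalidate the justifications of all larger atoms. Our proof leaves the flippable atoms undecided. It justifies each equation by a finite set of clauses, one of which produces it in every interpretation that matters.

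**Example 1.1.** Consider the clause set
$$\{\mathsf r(\mathsf a),\quad \neg\mathsf r(\mathsf b),\quad \mathsf q\lor\mathsf p,\quad \neg\mathsf p\lor\neg\mathsf p',\quad \neg\mathsf q\lor\mathsf p'\lor\neg\mathsf r(x)\lor\mathsf r(\mathsf f(x))\}.$$
Let $\mathsf p\prec\mathsf p'\prec\mathsf q\prec\mathsf r(\ldots)$. Select $\neg\mathsf q$ where possible and a negative $\mathsf r$-literal otherwise. No clause is blocked, so preprocessing by blocked clause elimination achieves nothing.

The only inference yields $E=\mathsf p\lor\mathsf p'\lor\neg\mathsf r(x)\lor\mathsf r(\mathsf f(x))$. From it, an ordinary prover derives $\mathsf p\lor\mathsf p'\lor\mathsf r(\mathsf f^n(\mathsf a))$ for every $n\ge1$. But $E$ is blocked by $\mathsf p$, since its only resolvent on $\mathsf p$ contains $\mathsf p'$ and $\neg\mathsf p'$. By our results, the prover may suspend $E$, stop, and report that the problem is satisfiable.

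We work in first-order logic with equality, the setting in which the incompatibility was found. Our theorem does not cover $\lambda$-superposition. Further related work is discussed where it is used.

## 2. Clausal Logic and Superposition

### 2.1. Syntax and Semantics

We fix a finite many-sorted signature with a ground term of each sort. There is a sort $o$ with a constant $\top$, and the other symbols of result sort $o$ are the *predicate symbols*. No variable or argument has sort $o$.

An atom is an unordered pair $s\approx t$ of terms of the same sort. If the sort is $o$, one side must be $\top$, and we abbreviate $\mathsf p(\bar t)\approx\top$ to $\mathsf p(\bar t)$. Atoms of other sorts are *equations*. A clause is a finite multiset of literals, taken up to variable renaming. The empty clause is $\bot$, and $\mathcal G(N)$ is the set of ground instances of $N$.

By Herbrand's theorem, it suffices to consider *interpretations* consisting of a congruence on the ground terms of sorts other than $o$ and a set of true predicate atoms closed under it. The atom $\top\approx\top$ is always true. A convergent set of oriented ground atoms defines an interpretation, in which an atom is true if its sides have the same normal form.

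We fix a well-founded simplification order $\succ$ that is total on ground terms, with $\top$ least. As usual, we identify $s\approx t$ with $\{s,t\}$ and $s\not\approx t$ with $\{s,s,t,t\}$. Repeated multiset extension then well-orders ground literals, ground clauses, and finite sets of ground clauses. For distinct finite sets, $M\prec M'$ holds exactly when the largest clause of their symmetric difference belongs to $M'$.

We write $N^{\prec C}$ for $\{D\in N\mid D\prec C\}$. The *level* of a ground literal, clause, or finite clause set is the largest term occurring in it.

### 2.2. The Calculus

We fix a set $P$ of predicate symbols. A term or literal is *flippable* if it contains a symbol from $P$ and *fixed* otherwise. In particular, all equations are fixed. A selection function selects zero or more negative literals in each clause. **We require that no flippable literal be selected.**

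A literal of a ground clause is *eligible* if it is selected, or if nothing is selected in the clause and the literal is maximal (strictly so if it is positive). The ground rules follow, where $\dot\approx$ stands for $\approx$ or $\not\approx$:

$$\frac{D'\lor u\approx v\qquad C'\lor s[u]\mathrel{\dot\approx}t}{D'\lor C'\lor s[v]\mathrel{\dot\approx}t}\ \text{Sup}\qquad\qquad\frac{C'\lor s\not\approx s}{C'}\ \text{ERes}$$

$$\frac{C'\lor s\approx t'\lor s\approx t}{C'\lor t\not\approx t'\lor s\approx t'}\ \text{EFact}\qquad\qquad\frac{D'\lor u\approx v\qquad C'\lor s\approx t'\lor s\approx t[u]}{D'\lor C'\lor s\approx t'\lor s\approx t[v]}\ \text{Merge}$$

The rightmost premise is the *main premise*. The side conditions are these:

1. Except in ERes, $s\succ t$.
2. In EFact, nothing is selected and $s\approx t$ is maximal. In the other rules, the last literal of the main premise is eligible.
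3. In a side premise $D'\lor u\approx v$, the literal $u\approx v$ is eligible and $u\succ v$. The side premise is smaller than the main premise.
4. In Merge, $C'$ contains a flippable literal.

The first three rules form the *standard calculus*. Merge is Bachmair and Ganzinger's merging paramodulation [1], restricted by condition 4. Every conclusion is smaller than its main premise.

A ground clause $C$ is *redundant* with respect to a ground set $N$ if $N^{\prec C}\models C$. A ground inference with main premise $C$ is *redundant* if $N^{\prec C}$ entails its conclusion.

The nonground rules are obtained as usual, by unification and without rewriting at variables. A nonground clause or inference is redundant with respect to $N$ if all its ground instances are redundant with respect to $\mathcal G(N)$. Thus adding the conclusion of an inference makes that inference redundant.

We use the standard lifting property [1]. Suppose the premises of a ground inference are instances of given clauses and inherit their selection. Then the inference either instantiates an inference from those clauses or rewrites at or below a variable. In the second case, its conclusion follows from the side premise and a smaller instance of the main clause, so it is redundant whenever the given clauses are present.

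## 3. Essential Clauses

In propositional logic, a blocked clause belongs to no minimal unsatisfiable subset [2]. This suggests concentrating on the least unsatisfiable subset, in the spirit of Bonacina and Dershowitz's fairness with respect to minimal proofs [4]. That alone is not enough, because superposition must also derive the equations it rewrites with and the atoms it resolves against selected literals. We therefore protect the least proofs of all positive clauses over fixed atoms.

**Definition 3.1.** Let $\Delta$ be a set of fixed ground atoms. A *$\Delta$-model* is a model in which all atoms of $\Delta$ are false. A *$\Delta$-core* of a ground clause set is a finite subset that has no $\Delta$-model. A *least core* is a set that is the $\prec$-least $\Delta$-core for some $\Delta$. A clause $C\in N$ is *essential* in $N$ if one of its instances belongs to a least core of $\mathcal G(N)$.

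**Example 3.2.** Let $P=\emptyset$, let $\mathsf p\prec\mathsf q\prec\mathsf r$, and let
$$N=\{\mathsf p\lor\mathsf q,\quad \mathsf q\lor\mathsf r,\quad \neg\mathsf q\lor\mathsf r,\quad \neg\mathsf q\lor\neg\mathsf r,\quad \neg\mathsf p\lor\neg\mathsf r\}.$$
The least $\emptyset$-core of $N\cup\{\mathsf p\lor\mathsf r\}$ is $N$. The clause $\mathsf p\lor\mathsf r$ is nevertheless essential, because the least $\{\mathsf p\}$-core is $\{\mathsf p\lor\mathsf q,\ \mathsf p\lor\mathsf r,\ \neg\mathsf q\lor\neg\mathsf r\}$.

**Lemma 3.3.** *Let $M$ be the least $\Delta$-core of a ground set $N$, and let $C\in M$. Then $(M\setminus\{C\})\cup N^{\prec C}$ has a $\Delta$-model, and every such model falsifies $C$.*

*Proof.* Otherwise, by compactness, this set would contain a $\Delta$-core, which would be smaller than $M$. The second claim holds because $M$ has no $\Delta$-model. ∎

In particular, redundant clauses are inessential. Removing inessential clauses leaves all least cores unchanged. Hence repeated removal of inessential clauses removes only clauses that were inessential at the start.

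**Definition 3.4.** A *derivation* is an infinite sequence $N_0,N_1,\dots$ of clause sets with the following property. If a clause $C\in N_i\setminus N_{i+1}$ has an instance in a least core of $\mathcal G(N_i\cup N_{i+1})$, then $C$ is a strict instance of a clause in $N_{i+1}$.

Thus a step may add arbitrary clauses, delete inessential clauses, and delete strict instances of remaining clauses. This includes simplification by the standard redundancy criterion. A terminating run is represented by repeating its last set.

**Definition 3.5.** A clause is *persistent* if it belongs to $N_i$ for all large $i$. It is *persistently essential* if it is essential in $N_i$ for all large $i$. A derivation is *fair* if, for every finite set of inferences with persistently essential premises, there are infinitely many $i$ such that all these inferences are redundant with respect to $N_i$.

**Lemma 3.6.** *Let $(N_i)_i$ be a derivation with $N_0$ unsatisfiable. For every $\Delta$, the least $\Delta$-core of $\mathcal G(N_i)$ exists and is eventually equal to some set $M_\Delta$ independent of $i$. Every clause of $M_\Delta$ is an instance of a persistently essential clause.*

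*Proof.* The set $\mathcal G(N_0)$ has a $\Delta$-core by compactness. By Definition 3.4, the least $\Delta$-core of $\mathcal G(N_i\cup N_{i+1})$ is contained in $\mathcal G(N_{i+1})$. It is therefore the least $\Delta$-core of $\mathcal G(N_{i+1})$, and it is no larger than that of $\mathcal G(N_i)$. By well-foundedness, the sequence is constant from some index $i_0$ on.

Let $E\in M_\Delta$. Only finitely many clauses have $E$ as an instance. Among those that occur in $\bigcup_{i\ge i_0}N_i$, choose a maximally general one. Definition 3.4 forbids its deletion after $i_0$, so it is persistently essential. ∎

## 4. Refutational Completeness

**Theorem 4.1.** *If $(N_i)_i$ is a fair derivation and $N_0$ is unsatisfiable, then $\bot\in N_i$ for some $i$.*

For the rest of this section, we assume the hypotheses and suppose that $\bot$ belongs to no $N_i$. Let $K=\bigcup_\Delta M_\Delta$. For each clause of $K$, we choose a persistently essential clause of which it is an instance and from which it inherits its selection. Only these selections matter below.

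### 4.1. Critical Interpretations

The next lemma contains everything we need to know about the derivation.

**Lemma 4.2.**

1. *If $\Delta'\subseteq\Delta$, then $M_\Delta\preceq M_{\Delta'}$.*
2. *For every $C\in M_\Delta$, there is a $\Delta$-model of $(M_\Delta\setminus\{C\})\cup K^{\prec C}$ that falsifies $C$ and satisfies the conclusion of every ground inference from $K$ with main premise $C$.*

We call such an interpretation *critical* for $C$ in $M_\Delta$.

*Proof.* For (1), note that $M_{\Delta'}$ is a $\Delta$-core of $\mathcal G(N_i)$ for all large $i$.

For (2), compactness lets us consider only finitely many clauses of $K^{\prec C}$ and finitely many inferences. By fairness and lifting, there is an $i$ such that $M_\Delta$ is the least $\Delta$-core of $\mathcal G(N_i)$, these clauses belong to $\mathcal G(N_i)$, and these inferences are redundant with respect to $\mathcal G(N_i)$. The model given by Lemma 3.3 satisfies $\mathcal G(N_i)^{\prec C}$, and hence these clauses and conclusions. ∎

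### 4.2. The Rewrite System

By recursion on the ground term $s$, we will define a set $E_s$ of rewrite rules. Write
$$R_s=\bigcup_{u\prec s}E_u,\qquad R^s=R_s\cup E_s.$$
The set $E_s$ will be either empty or a singleton $\{s\to t\}$, where $s\approx t$ is a fixed atom, $t\prec s$, and both sides are $R_s$-irreducible. These systems are terminating and have no overlaps, so they are convergent. For $u\prec s$, the systems $R^u$, $R_s$, and $R^s$ agree on all atoms of level at most $u$.

For such a system $R$, let $M(R)=M_\Delta$, where $\Delta$ is the set of fixed atoms false in $R$. This set of clauses is nonempty and does not contain $\bot$, so it has a level. By Lemma 4.2(1),
$$R\subseteq R'\quad\text{implies}\quad M(R)\preceq M(R')\preceq M_\emptyset.\tag{1}$$

**Definition 4.3.** An interpretation $I$ is *$s$-bounded* if it satisfies all clauses of $K$ of level below $s$ and every fixed atom of level below $s$ that is true in $I$ is true in $R_s$.

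A *producer* of $u$ in $I$ is a clause $D'\lor u\approx v\in K$ such that $u\succ v$, the literal $u\approx v$ is eligible and true in $I$, and $D'$ is false in $I$.

The recursion maintains two invariants:

- $(\mathrm A_s)$ The level of $M(R^s)$ is greater than $s$.
- $(\mathrm B_s)$ If $E_s\neq\emptyset$, then $M(R_s)$ has level $s$, and the following holds. Let $I$ be an $s$-bounded model of $M(R_s)$ such that every atom $s\approx w$ with $w\prec s$ that is true in $I$ is true in $R^s$. Then $s$ has a producer in $I$.

The producer in $(\mathrm B_s)$ may depend on $I$. This freedom is what allows atoms to be flipped.

We now fix $s$ and assume that $E_u$ is defined, and the invariants hold, for all $u\prec s$. We write $w{\downarrow}$ for the $R_s$-normal form of $w$.

**Lemma 4.4.** *If $I$ is $s$-bounded, then for every rule $u\to t\in R_s$, the term $u$ has a producer in $I$ and $I\models u\approx t$. Consequently, $I$ and $R_s$ agree on all fixed atoms of level below $s$.*

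*Proof.* We use induction on $u$. Since $u\prec s$, the interpretation $I$ meets the hypotheses of $(\mathrm B_u)$, which yields a producer $D'\lor u\approx v$. The atom $u\approx v$ is true in $I$ and hence in $R^u$, so $v$ rewrites to $t$ by $R_u$. By the induction hypothesis, $I$ satisfies the rules of $R_u$. Hence $I\models u\approx t$. ∎

**Lemma 4.5.** *Let $C$ have level $s$, and let $J$ be $s$-bounded and critical for $C$ in some $M_\Delta$. Then $s$ is $R_s$-irreducible, and $C$ is of one of two kinds:*

- ***Negative:*** *$C$ has an eligible literal $s\not\approx t$ with $t\prec s$.*
- ***Positive:*** *$C=C'\lor s\approx t$, where $s\approx t$ is eligible and $t\prec s$. Every literal of $C'$ that contains $s$ has the form $s\approx t'$ with $t'\prec t$ and $t'{\downarrow}\ne t{\downarrow}$. If there is such a literal and $C$ has a flippable literal, then $t=t{\downarrow}$.*

*Proof.* A Sup or Merge inference from a producer in $J$ into $C$ would have a conclusion that is false in $J$, contrary to criticality. By Lemma 4.4, every left-hand side of $R_s$ has a producer in $J$, and this producer is smaller than $C$. Therefore, every side of a literal of $C$ into which Sup or Merge may rewrite is $R_s$-irreducible.

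*Case where $C$ has an eligible negative literal $w\not\approx t$, with $w\succeq t$.* The atom $w\approx t$ is true in $J$. If $w=t$, then ERes yields a false conclusion. Hence $w\succ t$ and $w$ is irreducible, so $w\approx t$ is false in $R_s$. If $w\prec s$, then the literal is not maximal, so it is selected and therefore fixed. This contradicts $s$-boundedness. Thus $w=s$.

*Remaining case.* Nothing is selected, and the maximal literal has the form $s\approx t$. Since it is false in $J$, we have $t\prec s$. Any other literal containing $s$ has the form $s\approx t'$ with $t'\preceq t$. If $t'{\downarrow}=t{\downarrow}$, then $J\models t\approx t'$ by Lemma 4.4, and EFact yields a false conclusion. So $t'{\downarrow}\ne t{\downarrow}$. In particular, $s\approx t$ is strictly maximal and hence eligible. The irreducibility claims follow from the first paragraph, using Sup for $s$ and Merge for $t$. ∎

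We also need to modify interpretations at $s$. Let $I$ be $s$-bounded and $s$ be $R_s$-irreducible. Let $F$ consist of the rules $u\to\top$ for all $R_s$-irreducible flippable terms $u\prec s$ that are true in $I$. For an atom $s\approx t$ with $t\prec s$, define the interpretations
$$I^-=R_s\cup F,\qquad I^t=R_s\cup F\cup\{s\to t\}.$$
Both systems are terminating and have no overlaps. By Lemma 4.4 and the construction, they have these properties:

- Both agree with $I$ on all atoms of level below $s$.
- In $I^-$, every atom $s\approx w$ with $w\prec s$ is false, and the true fixed atoms are those of $R_s$.
- In $I^t$, the true fixed atoms are those of $R_s$ if $s$ is flippable and those of $R_s\cup\{s\to t\}$ if $s$ is fixed.

### 4.3. The Induction Step

**Lemma 4.6.** *The set $E_s$ can be chosen so that $(\mathrm A_s)$ and $(\mathrm B_s)$ hold.*

*Proof.* Let $M=M(R_s)$. If $M$ had level $u\prec s$, then (1) would give $M(R^u)\preceq M$, contradicting $(\mathrm A_u)$. If its level is greater than $s$, we take $E_s=\emptyset$ and are done.

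So assume that $M$ has level $s$. Let $D_1,\dots,D_k$ be its clauses of level $s$, and let $J_j$ be critical for $D_j$ in $M$. Each $J_j$ is $s$-bounded. By Lemma 4.5, the term $s$ is $R_s$-irreducible, and each $D_j$ is of the negative or the positive kind.

*The term $s$ is fixed.* Suppose that it is flippable. If every $D_j$ were of the positive kind, then $J_1^\top$ would be a model of $M$ whose true fixed atoms are those of $R_s$. This is impossible by the definition of $M$.

So some $D_j$ has an eligible literal $s\not\approx\top$, and $s\approx\top$ is true in $J_j$. The interpretation $J_j^-$ must falsify some clause of $M$. It satisfies the clauses of level below $s$ and those of the negative kind, so it falsifies some $D_l=D_l'\lor s\approx\top$ of the positive kind. Since $D_l'$ does not contain $s$, it is false in $J_j$ as well. Thus $D_l$ is a producer of $s$ in $J_j$, and $D_l\prec D_j$. The Sup inference from $D_l$ into $D_j$ has a conclusion that is false in $J_j$, a contradiction.

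*Choice of the rule.* Since $s$ is fixed and irreducible, all atoms $s\approx w$ with $w\prec s$ are false in every $J_j$. Hence every $D_j$ is of the positive kind, say $D_j=D_j'\lor s\approx t_j$. We set
$$t=\max\{t_1{\downarrow},\dots,t_k{\downarrow}\},\qquad E_s=\{s\to t\}.$$

If $k>1$, then every $D_j$ has a flippable literal. Indeed, $J_1,\dots,J_k$ agree on all fixed atoms of level at most $s$, while $D_j$ is false in $J_j$ and true in the others.

*Proof of $(\mathrm B_s)$.* We show more precisely that every $I$ meeting the hypotheses has a producer $D_j$ with $t_j{\downarrow}=t$. The hypothesis on $s$ says that, for $w\prec s$, the atom $s\approx w$ can be true in $I$ only if $w{\downarrow}=t$.

The interpretation $I^-$ falsifies some clause of $M$. Since it agrees with $I$ below $s$, this clause is some $D_j$, and all literals of $D_j$ of level below $s$ are false in $I$. Suppose that a literal $s\approx w$ of $D_j'$ is true in $I$, so that $w{\downarrow}=t$.

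- If $k=1$, then $w{\downarrow}=t=t_j{\downarrow}$, contradicting Lemma 4.5.
- If $k>1$, then Lemma 4.5 gives $t_j=t_j{\downarrow}$. Hence $t=w{\downarrow}\preceq w\prec t_j=t_j{\downarrow}\preceq t$, which is absurd.

So $D_j'$ is false in $I$. Since $I\models M$, the literal $s\approx t_j$ is true in $I$. Thus $D_j$ is a producer, and $t_j{\downarrow}=t$.

*Proof of $(\mathrm A_s)$.* Suppose that $M'=M(R^s)$ has level at most $s$. Let $D_m$ be the largest of the clauses $D_j$ with $t_j{\downarrow}=t$.

The interpretation $J_m$ satisfies $(M\setminus\{D_m\})\cup K^{\prec D_m}$. In these clauses, $s$ occurs only in literals $s\approx w$ with $w\prec s$, which are false in $J_m$. Each of the clauses is therefore satisfied by a literal of level below $s$, and so remains true in $J_m^t$. The clause $D_m$ is also true in $J_m^t$.

The true fixed atoms of $J_m^t$ are those of $R^s$, so it falsifies some clause of $M'$. By the previous paragraph, this clause lies outside $M$ and is larger than $D_m$. Let $C$ be the largest clause of $M'\setminus M$. Then $C\succ D_m$, and $C$ has level $s$.

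By (1), we have $M\preceq M'$, so $C$ is the largest clause of the symmetric difference of $M$ and $M'$. Consequently,
$$M\subseteq(M'\setminus\{C\})\cup K^{\prec C}.$$
Let $J$ be critical for $C$ in $M'$. By this inclusion, $J\models M$. Every fixed atom true in $J$ is true in $R^s$, so $J$ is $s$-bounded and meets the hypotheses of $(\mathrm B_s)$. Hence $s$ has a producer $D_j$ in $J$ with $t_j{\downarrow}=t$, and
$$D_j\preceq D_m\prec C.$$
By Lemma 4.5, the clause $C$ has an eligible literal whose strictly larger side is $s$. The Sup inference from $D_j$ into this literal has a conclusion that is false in $J$, contradicting criticality. ∎

*Proof of Theorem 4.1.* By Lemma 4.6, the invariant $(\mathrm A_s)$ holds for every $s$. Let $s$ be the level of $M_\emptyset$. By (1), the level of $M(R^s)$ is at most $s$, a contradiction. ∎

## 5. Blocked Clause Elimination

We now show that blocked clauses are inessential. The proof works for a more general notion, an ordered counterpart of resolution asymmetric tautologies [8] and of implication modulo resolution [9].

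**Definition 5.1.** Let $C\in N$ contain a literal $L=(\neg)\,\mathsf p(s_1,\dots,s_n)$. Let $D=D'\lor L_1\lor\dots\lor L_k$, with $k\geq1$, be a clause of $N\setminus\{C\}$, renamed apart from $C$. Suppose that each $L_j$ has the atom $\mathsf p(t_{j1},\dots,t_{jn})$ and the polarity opposite to that of $L$. The corresponding *$L$-obligation* is the clause
$$C\lor D'\lor\bigvee_{j=1}^k\bigvee_{l=1}^n s_l\not\approx t_{jl}.$$
The clause $C$ is *$\prec$-blocked* by $L$ in $N$ if, for every $L$-obligation $O$ and every grounding substitution $\theta$,
$$\mathcal G(N\setminus\{C\})^{\prec C\theta}\models O\theta.$$

A clause is equality-blocked in the sense of Kiesl et al. [10], or simply *blocked*, if its obligations are valid even with $L$ omitted. Every blocked clause is therefore $\prec$-blocked.

**Theorem 5.2.** *If $C$ is $\prec$-blocked in $N$ by a literal $L$ that is negative or flippable, then $C$ is inessential in $N$.*

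*Proof.* We adapt the repeated flipping of Kiesl et al. Suppose that the least $\Delta$-core $M$ of $\mathcal G(N)$ contains instances of $C$, and let $C\theta_0$ be the largest. By Lemma 3.3, the set
$$X=\bigl(M\setminus\mathcal G(\{C\})\bigr)\cup\mathcal G(N\setminus\{C\})^{\prec C\theta_0}$$
has a $\Delta$-model. Note that $X\subseteq\mathcal G(N\setminus\{C\})$.

As long as some instance $C\theta\in M$ is false, we make $L\theta$ true by flipping its atom and all congruent atoms. No equation changes its value. Since $L$ is negative or flippable, no fixed atom becomes true, so the atoms of $\Delta$ stay false.

We claim that $X$ stays true. Let $D\rho\in X$, with $D\in N\setminus\{C\}$. Let $L_1,\dots,L_k$ be the literals of $D$ whose instances the flip turns from true to false, and let $D'$ be the rest of $D$. If $k=0$, there is nothing to show. Otherwise, these are $\mathsf p$-literals of polarity opposite to that of $L$, and their instantiated arguments are congruent to those of $L\theta$.

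Consider the corresponding obligation, instantiated by $\theta$ and $\rho$. It follows from $X$ because $C\theta\preceq C\theta_0$, so it is true before the flip. At that point, $C\theta$ and the added disequations are false. Hence $D'\rho$ has a true literal, which the flip leaves true.

All flips go in the same direction, so each $L\theta$ stays true once it has been made true. Since $M$ is finite, the process ends in a $\Delta$-model of $M$, a contradiction. ∎

The theorem also holds for two other published notions. Only the proof that $X$ stays true changes.

- Blanchette and Vukmirović [3] require validity only for $k=1$, with $L$ omitted, but forbid a second $\mathsf p$-literal of the polarity of $L$ in $C$. Then the rest of $C\theta$ is still false after the flip. Evaluating the valid resolvent after the flip shows that $D\rho$ is true.
- For clause sets without equations, Kiesl et al. [10] give a more liberal notion based on unification. They prove that flipping the single atom of $L\theta$, when $C\theta$ is false, falsifies no instance of $N\setminus\{C\}$. This applies once we replace the congruence of our $\Delta$-model by the identity, which makes no new atom true.

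## 6. Quasipure Literal Elimination

Blanchette and Vukmirović [3] call a set $Q$ of predicate symbols *quasipure* in $N$, with polarities $(m_{\mathsf q})_{\mathsf q\in Q}$, if every clause that mentions a symbol of $Q$ has a $\mathsf q$-literal of polarity $m_{\mathsf q}$ for some $\mathsf q\in Q$.

**Theorem 6.1.** *Let $Q$ be quasipure in $N$, and suppose that its symbols of positive polarity belong to $P$. Then every clause that mentions a symbol of $Q$ is inessential in $N$.*

*Proof.* Suppose that a least $\Delta$-core $M$ has a clause that mentions $Q$. By Lemma 3.3, the clauses of $M$ that do not mention $Q$ have a $\Delta$-model. Make each $\mathsf q\in Q$ uniformly true or uniformly false according to $m_{\mathsf q}$. The result is a $\Delta$-model of $M$, a contradiction. ∎

## 7. Inprocessing Strategies

Fairness asks that finitely many inferences be redundant *at the same time*. There are two simple ways to achieve this. The first is to work in rounds.

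**Corollary 7.1.** *Suppose that infinitely many steps of a derivation add the conclusions of all inferences from the current clause set. If $N_0$ is unsatisfiable, then $\bot$ is derived.*

*Proof.* Any finitely many persistent clauses are eventually present together. After each later step of this kind, all inferences between them are redundant. So the derivation is fair, and Theorem 4.1 applies. ∎

After every round, such a prover may simplify, apply the eliminations of Sections 5 and 6 exhaustively, and keep no record of what it removed.

The second way suits the given clause procedure, which performs each inference only once. Eliminated clauses are suspended and return if they cease to be eliminable, much as clauses are restored in incremental SAT solving [6]. Call a sequence $(N_i)_i$ *standard* if each step adds clauses, deletes a redundant clause, or deletes a strict instance of a remaining clause. The sets $N_i$ include the suspended clauses, and we write $A_i\subseteq N_i$ for the unsuspended ones.

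**Corollary 7.2.** *Let $(N_i)_i$ be standard, and suppose the following:*

1. *For all large $i$, the clauses of $N_i\setminus A_i$ are inessential in $N_i$.*
2. *Every inference whose premises belong to $A_i$ for all large $i$ is redundant with respect to some $N_i$.*

*If $N_0$ is unsatisfiable, then $\bot$ is derived.*

*Proof.* The sequence is a derivation by Lemma 3.3. By (1), every persistently essential clause belongs to $A_i$ for all large $i$. By (2), every inference between such clauses becomes redundant. It then stays redundant, because each ground instance lost in a standard step follows from smaller ones that remain. So the derivation is fair. ∎

Condition 2 holds if the prover regularly performs the oldest pending inference whose premises are currently unsuspended. If no such inference remains and $\bot$ has not been derived, then the input is satisfiable, even though the clause set need not be saturated in the usual sense.

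A prover need not choose $P$ in advance, change its selection function, or implement Merge. Say that a clause *pins* $\mathsf p$ if it has a selected $\mathsf p$-literal, or if it contains both $\mathsf p$ and two positive equations $s\approx t$ and $s'\approx t'$ with $s$ and $s'$ unifiable.

**Corollary 7.3.** *Consider the standard calculus with an arbitrary selection function, and let $(N_i)_i$ be standard. Let $A_i$ be obtained from $N_i$ by repeatedly removing clauses that are $\prec$-blocked either by a negative literal or by a positive literal whose symbol no clause of $N_i$ pins. If condition 2 of Corollary 7.2 holds and $N_0$ is unsatisfiable, then $\bot$ is derived.*

*Proof.* Let $P$ consist of the predicate symbols that no persistent clause pins. Persistent clauses have no selected flippable literals, which is all that Section 4 requires of the selection function. None of their instances can be the main premise of Merge, so condition 2 also holds for the calculus with Merge.

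Since the signature is finite, every predicate symbol outside $P$ is pinned in $N_i$ from some common index on. From then on, every blocking literal used is negative or flippable, so Theorem 5.2 gives condition 1. Corollary 7.2 applies. ∎

## 8. Counterexamples

Theorem 4.1 departs from the usual setting in three ways: Flippable literals are not selected, Merge is present, and inferences must be redundant simultaneously. Each hypothesis is needed, even for ordinary blocked clauses. We omit literals $\top\not\approx\top$ from conclusions.

**Example 8.1 (Selection).** Take the unsatisfiable set $N$ of Example 3.2. Select $\neg\mathsf q$ in $\neg\mathsf q\lor\mathsf r$ and $\neg\mathsf p$ in $\neg\mathsf p\lor\neg\mathsf r$. The only conclusions are the tautology $\mathsf q\lor\neg\mathsf q$ and the clause $\mathsf p\lor\mathsf r$, which is blocked by $\mathsf p$. A prover that treated $\mathsf p$ as flippable would suspend this clause and stop without a refutation.

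**Example 8.2 (Merging paramodulation).** Let $P=\{\mathsf p\}$, let $\mathsf p\prec\mathsf a\prec\mathsf b\prec\mathsf c\prec\mathsf d$, and select nothing. The following clauses are jointly unsatisfiable:
$$\begin{aligned}
C_1&=\mathsf c\approx\mathsf a & C_2&=\mathsf b\not\approx\mathsf a\\
C_3&=\mathsf d\approx\mathsf b\lor\mathsf d\approx\mathsf a\lor\neg\mathsf p\qquad & C_4&=\mathsf d\approx\mathsf c\lor\mathsf d\approx\mathsf b\lor\mathsf p\\
C_5&=\mathsf d\not\approx\mathsf a\lor\mathsf d\not\approx\mathsf a & C_6&=\mathsf d\not\approx\mathsf b\lor\mathsf d\not\approx\mathsf b
\end{aligned}$$
The EFact conclusions of $C_3$ and $C_4$ follow from $C_1$ and $C_2$. The Sup inferences from $C_3$ into $C_4$ and $C_5$, and from $C_4$ into $C_6$, yield tautologies. The only other conclusions in the standard calculus are
$$E_1=\mathsf d\approx\mathsf a\lor\neg\mathsf p\lor\mathsf d\not\approx\mathsf b\lor\mathsf b\not\approx\mathsf b,\qquad E_2=\mathsf d\approx\mathsf b\lor\mathsf p\lor\mathsf d\not\approx\mathsf a\lor\mathsf c\not\approx\mathsf a.$$
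The clause $E_1$ is blocked by $\neg\mathsf p$, because $C_4$ and $E_2$ both contain $\mathsf d\approx\mathsf b$. The clause $E_2$ is blocked by $\mathsf p$, because $C_3$ and $E_1$ both contain $\mathsf d\approx\mathsf a$. Without Merge, a prover that suspends both has nothing left to do. With Merge, it can use $C_1$ to rewrite $C_4$.

Thus, although equality factoring normally makes merging paramodulation unnecessary [1], it no longer does so when blocked clauses are suspended.

**Example 8.3 (Simultaneity).** Let $\mathsf p$ be smaller than all $\mathsf q$-atoms, let $P=\{\mathsf p,\mathsf q\}$, and select nothing. The set
$$N=\{\mathsf p\lor\mathsf q(\mathsf a,\mathsf a),\quad\neg\mathsf p\lor\mathsf q(\mathsf a,\mathsf a),\quad\neg\mathsf q(x,y)\lor\neg\mathsf q(y,x)\}$$
is unsatisfiable. Its only nontautological conclusions are $\mathsf p\lor\neg\mathsf q(\mathsf a,\mathsf a)$ and $\neg\mathsf p\lor\neg\mathsf q(\mathsf a,\mathsf a)$. Either one, added alone to $N$, is blocked by its first literal. A derivation that adds and deletes them in turn makes every inference from $N$ redundant infinitely often, but never derives $\bot$. Under the strategies of Section 7, the two clauses are present together and unblock each other.

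## 9. Conclusion

We proved that first-order superposition needs only the inferences between essential clauses. To justify a new elimination technique for inprocessing, it now suffices to show that it never touches a least core. For blocked and quasipure clauses, this takes little more than the argument that they preserve unsatisfiability.

Two questions remain. We have not implemented the strategies, so their effect on benchmarks is unknown. We also do not know whether the result extends to $\lambda$-superposition. There, a variable can be instantiated with a term that contains the flipped predicate symbol, so the proof of Theorem 5.2 no longer applies.
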